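\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\qed}{{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\par\medbreak}}
\newcommand{\R}{{\bf R}}
\newcommand{\E}{{\bf E}}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\id}{{\it id}}
\newcommand{\HS}{{\rm HS}}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{John decompositions: \\ the condition number of a large part}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\id=\sum x_j\otimes x_j$ and let $T$ be a contraction. We select
$(1-\e)\|T\|_\HS^2$ of the vectors $Tx_j$ whose normalizations satisfy an upper
$l_2$-estimate with constant $4$ and a lower one with constant $3\e/8$.
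This gives the optimal order $1/\e$ in the normalized form of Vershynin's
extraction theorem, in place of Youssef's $1/\e^2$. When the vectors may be
rescaled freely, we find the exact dimension-free constant, for every set of
singular values of $T$ and every cardinality up to the rank. The results are
applied to contact points of convex bodies.
\end{abstract}

\section{Introduction}

Our goal is to find out how close to an orthonormal system a large part of a
John decomposition can be chosen.

Let $X=(\R^n,\|\cdot\|_X)$ be a normed space for which the euclidean ball is the
ellipsoid of largest volume inside $B(X)$. By F.~John's theorem \cite{J},
\begin{equation}\label{john}
  \id=\sum_j x_j\otimes x_j,
\end{equation}
where the $x_j$ are multiples of contact points. Take any decomposition
(\ref{john}) and an operator $T$ of norm one, and put $h=\|T\|_\HS^2$.
R.~Vershynin \cite{V}, extending the invertibility principle of J.~Bourgain and
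L.~Tzafriri \cite{B-Tz}, found a set $\s$ with $|\s|\ge(1-\e)h$ such that
$(Tx_j)_{j\in\s}$ is $C(\e)$-equivalent to an orthogonal basis and
$\|Tx_j\|\ge c\sqrt{\e h/n}\,\|x_j\|$ on $\s$. His argument gives
$C(\e)\le\e^{c\log\e}$, and he asked for the true growth of $C(\e)$.

The question has two forms. One may rescale the vectors $Tx_j$ at will, or one
may insist on the unit vectors $u_j=Tx_j/\|Tx_j\|$. The second form is stronger,
and it is the one needed for contact points. It asks for a set with
$|\s|\ge\beta h$, $\beta=1-\e$, on which
\begin{equation}\label{AB}
  A\Big(\sum_{j\in\s}a_j^2\Big)^{1/2}\le\Big\|\sum_{j\in\s}a_ju_j\Big\|
  \le B\Big(\sum_{j\in\s}a_j^2\Big)^{1/2}
\end{equation}
for all scalars $(a_j)$. The lower estimate alone holds with $A=1-\sqrt\beta$,
by the work of D.~Spielman and N.~Srivastava \cite{S-S} and P.~Youssef \cite{Y1}.
The best two-sided result that we know for general $T$ is due to Youssef
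\cite{Y2}: it has $B=1/A=(1+\sqrt\beta)/(1-\sqrt\beta)$, so that $B/A$ is of
order $\e^{-2}$.

We prove that for every $L>\sqrt8$ one can have
\begin{equation}\label{ours}
  A=\sqrt{\frac{L^2-8}{L^2-2}}\,\big(1-\sqrt\beta\big),\qquad B=L.
\end{equation}
The lower bound on $\|Tx_j\|$ can be kept as well. The choice $L=4$ gives
$B/A\le11/\e$. In the other direction, we show that no dimension-free estimate
can have $A>1-\sqrt\beta$ or $B<1+\sqrt\beta$. So $1/\e$ is the true order, and
the lower constant in (\ref{ours}) is optimal up to a factor $1-O(L^{-2})$.

For $T=\id$, the order $1/\e$ with unspecified constants can also be deduced by
combining the equal-weight sparsification of O.~Friedland and P.~Youssef
\cite{F-Y} with \cite{S-S}. For Parseval frames of equal norms, M.~Bownik and
J.~T.~van Velthoven \cite{B-vV} recently obtained Riesz sequences of density
$1-\e$ with an upper bound independent of $\e$. For general $T$, an approximation
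in the operator norm does not suffice, since it loses the small singular values,
and these may carry much of $h$. We use the polynomial method of A.~Marcus,
D.~Spielman and N.~Srivastava \cite{M-S-S1} to control the norm, the cardinality
and the trace of a resolvent in a single selection.

For freely rescaled vectors we determine the best constant exactly. It is
expressed through all singular values of $T$, and the cardinality may go past $h$
up to the rank of $T$. Previously this range was treated for the lower estimate
alone, see \cite{N-Y}, \cite{M-S-S2}. In terms of $h$ the best constant is
$(1+\sqrt\beta)/(1-\sqrt\beta)\sim4/\e$. In this particular case the upper bound
can be read off from the proof in \cite{Y2}, before the vectors are normalized.

One natural statement remains open. We do not know whether (\ref{AB}) always
holds with $A=1-\sqrt\beta$ and $B=1+\sqrt\beta$ simultaneously. As $\e\to0$,
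our ratio $B/A$ for $L=4$ exceeds this one by the factor $\sqrt7$.

The tools are collected in \S\ref{SecPrelim}, and (\ref{ours}) is proved in
\S\ref{SecMain}. Rescaled vectors are the subject of \S\ref{SecRank}. The
matching examples are given in \S\ref{SecOpt}, and \S\ref{SecDR} deals with
contact points.

\section{Preliminaries}\label{SecPrelim}

All spaces are real and finite dimensional, and $\|\cdot\|$ is the euclidean norm
or the corresponding operator norm. Inequalities between symmetric operators are
those of quadratic forms. A number added to an operator stands for that multiple
of $\id$. A system with Gram matrix $G$ is {\em $C$-equivalent to an orthogonal
basis} if $D\le G\le C^2D$ for some diagonal $D>0$.

Our conclusions are not affected by rescaling the $x_j$, so by Carath\'eodory's
theorem we may assume that decompositions are finite. From (\ref{john}) we have
$\sum Tx_j\otimes Tx_j=TT^*$. Hence $\sum\|Tx_j\|^2=\|T\|_\HS^2$ and
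$\sum\|x_j\|^2=n$.

A real polynomial $F(z_1,\ldots,z_d)$ is {\em stable} if it does not vanish when
all $z_i$ have positive imaginary part. In one variable this means that all roots
are real. A point $P\in\R^d$ is {\em above the roots} of $F$ if $F>0$ on
$P+[0,\infty)^d$. We write $\Phi_F^i=\partial_iF/F$. The following facts are in
\cite[\S3 and \S5]{M-S-S1}.

\begin{theorem}\label{MSS}
(a) If $A_i\ge0$, $\sum A_i>0$ and $B$ is symmetric, then $\det(B+\sum z_iA_i)$
is stable. Stability is preserved by products, by the operators $1-c\,\partial_i$
with $c\in\R$, and by giving a variable a real value (unless the result is zero).

(b) Above the roots of a stable polynomial $F$ one has $\Phi_F^i\ge0$,
$\partial_j\Phi_F^i\le0$ and $\partial_j^2\Phi_F^i\ge0$ for all $i,j$.

(c) Let $q_0,q_1$ be polynomials in one variable, of the same degree and with
positive leading coefficients, all of whose convex combinations are real-rooted.
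If $q$ is such a combination, then the largest root of $q_0$ or of $q_1$ is at
most the largest root of $q$.
\end{theorem}

\noindent (For $c<0$ in (a), apply the case $c>0$ to $F(-z)$.)

The next lemma is a variant, for quadratic polynomials, of barrier estimates of
N.~Anari and S.~Oveis Gharan \cite{A-OG} and of R.~Kyng, K.~Luh and Z.~Song
\cite{K-L-S}.

\begin{lemma}\label{barrier}
Let $F$ be stable and of degree at most two in $z_j$, and let $P$ be above its
roots. Let $\nu,\delta\ge0$ satisfy $\nu\,\Phi_F^j(P)\le\delta\le\sqrt\nu$. Then
$G=(1-\frac\nu2\partial_j^2)F$ is stable, $P+\delta e_j$ is above its roots, and
$\Phi_G^i(P+\delta e_j)\le\Phi_F^i(P)$ for all $i$.
\end{lemma}

\proof
Stability follows by factoring $1-\frac\nu2\partial_j^2$. Put $\Phi=\Phi_F^j$.
For $Q\in P+[0,\infty)^d$, Taylor's formula gives $G(Q+\delta e_j)=F(Q)R(Q)$, where
$$
R=1+\delta\Phi-\frac{\nu-\delta^2}{2}\big(\Phi^2+\partial_j\Phi\big).
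$$
By Theorem \ref{MSS}(b), $0\le\nu\Phi(Q)\le\delta$ and $\partial_j\Phi(Q)\le0$.
So $R(Q)\ge1$, which proves the second assertion. Since
$\partial_i\partial_j\Phi=\partial_j^2\Phi_F^i$, we also have
$$
\partial_iR=\big(\delta-(\nu-\delta^2)\Phi\big)\,\partial_i\Phi
  -\frac{\nu-\delta^2}{2}\,\partial_j^2\Phi_F^i\le0 .
$$
It remains to note that
$\Phi_G^i(P+\delta e_j)=\Phi_F^i(P)+\partial_iR(P)/R(P)$.
\qed

We shall need a sharp form of restricted invertibility. Estimates of this
strength were obtained with polynomials by M.~Ravichandran \cite{R} and in
\cite{M-S-S2}. The form below has a short direct proof.

\begin{lemma}\label{RI}
Let $B$ be a symmetric $m\times m$ matrix, and let $D\ge0$ be diagonal with
$B+D>0$. Then $B$ has a positive definite principal submatrix (possibly empty) of
size at least
$$
\Psi(B,D)=m-\tr D(B+D)^{-1}.
$$
\end{lemma}

\proof
We use induction on the number of nonzero entries of $D$. If $D=0$, take $B$
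itself. Otherwise choose $j$ with $D_{jj}>0$. Let $B',D'$ be obtained by deleting
the index $j$, and let $b$ be the $j$-th column of $B$ without its diagonal
entry. Put $v=(B'+D')^{-1}b$ and $\alpha=B_{jj}-\ip bv$.

Regard $t=D_{jj}$ as a variable. Then $B+D>0$ exactly when $t+\alpha>0$. The
diagonal entries of $(B+D)^{-1}$ are $1/(t+\alpha)$ at $j$, and
$((B'+D')^{-1})_{ii}+v_i^2/(t+\alpha)$ at $i\ne j$. Therefore
$$
\Psi(B,D)=\Psi(B',D')+\frac{\alpha-\ip{D'v}v}{t+\alpha}.
$$
If the numerator is at most zero, pass to $(B',D')$. If it is positive, then
$\alpha>0$, and we replace $t$ by $0$. In both cases the hypothesis is preserved
and $\Psi$ does not decrease.
\qed

Finally, we shorten the vectors of a system so that they become equally
significant for a resolvent. This is a change of density in the manner of
D.~Lewis \cite{L}; compare the reweighting in \cite{C-et-al}.

\begin{lemma}\label{shrink}
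Let $u_j$ be unit vectors and $\mu_j>0$, with $\sum\mu_j\,u_j\otimes u_j\le\id$.
Let $g,\zeta>0$. There are vectors $v_j=\sqrt{c_j}\,u_j$, $0<c_j\le1$, such that
the operator $N_0=\zeta+g\sum\mu_j\,v_j\otimes v_j$ satisfies
$$
\ip{N_0^{-1}v_j}{v_j}=\frac1{g+\zeta}\qquad\mbox{for all $j$.}
$$
\end{lemma}

\proof
Put $w=1/(g+\zeta)$ and maximize $f=gw\sum\mu_j\log c_j-\log\det N_0$ over
$0<c_j\le1$. The maximum is attained because $N_0\ge\zeta$. We have
$$
c_j\,\partial f/\partial c_j=g\mu_j\big(w-\ip{N_0^{-1}v_j}{v_j}\big).
$$
At the maximum this is nonnegative, and it vanishes if $c_j<1$. If $c_j=1$, it is
also nonpositive, because $N_0\le g+\zeta$.
\qed

\section{The main result}\label{SecMain}

\begin{theorem}\label{main}
Let $\id=\sum x_j\otimes x_j$ on $l_2^n$, let $\|T\|\le1$, and put
$h=\|T\|_\HS^2$. Let $0<\beta<1$, $0\le\delta<1$ and $L>\sqrt8$. Then there is a
set $\s$ with $|\s|\ge\beta(1-\delta)h$ and $Tx_j\ne0$ on $\s$ such that

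(i) the vectors $u_j=Tx_j/\|Tx_j\|$ satisfy, for all scalars $(a_j)$,
$$
\sqrt{\frac{L^2-8}{L^2-2}}\,\big(1-\sqrt\beta\big)\Big(\sum_{j\in\s}a_j^2\Big)^{1/2}
\le\Big\|\sum_{j\in\s}a_ju_j\Big\|\le L\Big(\sum_{j\in\s}a_j^2\Big)^{1/2};
$$

(ii) $\|Tx_j\|\ge\sqrt{\delta h/n}\;\|x_j\|$ for all $j\in\s$.
\end{theorem}

\proof
We may assume that $h>0$. As in \cite{V}, discard the indices for which $Tx_j=0$
or (ii) fails. They contribute at most $\delta h$ to $\sum\|Tx_j\|^2$. For the
remaining indices put $\mu_j=\|Tx_j\|^2$. Then
\begin{equation}\label{sigma}
  \Sigma:=\sum\mu_j\,u_j\otimes u_j\le\id,
\end{equation}
and $\sum\mu_j\ge(1-\delta)h$. From now on let $h$ denote $\sum\mu_j$. We need a
set $\s$ satisfying (i) with $|\s|\ge\beta h$.

It is enough to obtain $|\s|\ge\beta h-K$ for all systems satisfying
(\ref{sigma}), with $K$ depending only on $\beta$ and $L$. Indeed, apply this to
$p$ mutually orthogonal copies of the system. One copy contains at least
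$\beta h-K/p$ of the selected vectors. For large $p$ this integer is at least
$\beta h$, and (i) passes to subsystems.

We make two selections. The first is provided by the following lemma, which is
proved below.

\begin{lemma}\label{select}
Let $y_1,\ldots,y_m$ and $v_1,\ldots,v_m$ be vectors in euclidean spaces $H_1$
and $H_2$, and let $M$ and $N$ be symmetric operators on these spaces. Let
$z,w>0$ and $0\le p_j\le(1+4zw)^{-1}$. Suppose that
$$
M_0=M-(1+2w)\sum p_j\,y_j\otimes y_j>0,\qquad
N_0=N+(1-2z)\sum p_j\,v_j\otimes v_j>0,
$$
and that $\ip{M_0^{-1}y_j}{y_j}\le z$ and $\ip{N_0^{-1}v_j}{v_j}\le w$ for all
$j$. Then there is a set $\tau$ such that
$$
M_\tau=M-\sum_{j\in\tau}y_j\otimes y_j>0,\qquad
N_\tau=N+\sum_{j\in\tau}v_j\otimes v_j>0,
$$
and $\tr N_\tau^{-1}\le\tr N_0^{-1}$.
\end{lemma}

Put $\theta=\sqrt\beta$ and $g=(L^2-8)/2$, and define
$$
\zeta=\frac{g(1-\theta)}\theta,\qquad w=\frac1{g+\zeta}=\frac\theta g,\qquad
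z=\frac1{g+4},\qquad \gamma=\frac g{1-2z},
$$
$$
\rho=(1+2w)\gamma=\frac{(g+2\theta)(g+4)}{g+2}.
$$
Since $\theta<1$, we have $\rho<g+4$, so that $L^2-\rho>1/z$. Define $K>0$ by
$$
\frac1K+\frac1{L^2-\rho}=z.
$$
We also record that
\begin{equation}\label{rho}
  \rho-\theta=\frac{g(g+4)+\theta(g+6)}{g+2}\le g+3.
\end{equation}

Let $v_j=\sqrt{c_j}\,u_j$ and $N_0$ be given by Lemma \ref{shrink}. Then
\begin{equation}\label{effdim}
  \tr(\id-\zeta N_0^{-1})=g\sum\mu_j\ip{N_0^{-1}v_j}{v_j}=\theta h.
\end{equation}
Now split each index into a large even number of indices, which carry the same
$u_j$ and $v_j$ and share the mass $\mu_j$ equally. Give half of them the sign
$\omega_j=1$ and the other half $\omega_j=-1$. This does not change $\Sigma$,
$N_0$ or $h$. Afterwards $\sum\mu_j\omega_ju_j=0$, and the numbers
$p_j=\gamma\mu_j$ are at most $(1+4zw)^{-1}$.

We apply Lemma \ref{select} with
$$
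y_j=(u_j,\omega_j)\in l_2^n\oplus\R,\qquad M=L^2\,\id\oplus(\rho h+K),\qquad
N=\zeta\,\id.
$$
The extra coordinate serves to count the selected vectors. Since
$(1-2z)\gamma=g$, the operator $N_0$ of the lemma is the one we already have, and
$\ip{N_0^{-1}v_j}{v_j}=w$. Further,
$$
M_0=(L^2-\rho\Sigma)\oplus K\ge(L^2-\rho)\,\id\oplus K,
$$
so $\ip{M_0^{-1}y_j}{y_j}\le z$. We obtain a set $\tau$, and the two diagonal
blocks of $M_\tau>0$ show that
\begin{equation}\label{upper}
  \sum_{j\in\tau}u_j\otimes u_j\le L^2,\qquad|\tau|\le\rho h+K.
\end{equation}
Let $G$ be the Gram matrix of $(v_j)_{j\in\tau}$. It has the same nonzero
eigenvalues as $N_\tau-\zeta$. Hence, by (\ref{effdim}),
\begin{equation}\label{phi}
  \varphi:=|\tau|-\zeta\tr(G+\zeta)^{-1}=\tr(\id-\zeta N_\tau^{-1})\ge\theta h.
\end{equation}

For the second selection put
$$
\Lambda=\frac g{g+3}\,(1-\theta)^2=\frac{L^2-8}{L^2-2}\,\big(1-\sqrt\beta\big)^2,
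\qquad\mbox{so that}\qquad\frac\Lambda\zeta=\frac{\theta(1-\theta)}{g+3}.
$$
Apply Lemma \ref{RI} with $B=G-\Lambda$ and $D=(\Lambda+\zeta)\,\id$. It gives a
set $\s\subset\tau$ such that the Gram matrix of $(v_j)_{j\in\s}$ exceeds
$\Lambda$. By (\ref{rho}), (\ref{upper}) and (\ref{phi}),
\begin{align*}
|\s|&\ge|\tau|-(\Lambda+\zeta)\tr(G+\zeta)^{-1}
   =\varphi-\frac\Lambda\zeta\big(|\tau|-\varphi\big)\\
 &\ge\theta h-\frac{\theta(1-\theta)}{g+3}\big((g+3)h+K\big)\ge\beta h-K.
\end{align*}
The vectors $(v_j)_{j\in\s}$ are linearly independent, so they come from distinct
indices of the system before splitting. Since $c_j\le1$,
$$
\Big\|\sum_{j\in\s}a_ju_j\Big\|^2=\Big\|\sum_{j\in\s}\frac{a_j}{\sqrt{c_j}}\,v_j\Big\|^2
\ge\Lambda\sum_{j\in\s}a_j^2.
$$
This is the lower estimate in (i). The upper one follows from (\ref{upper}).
\qed

\noindent{\bf Proof of Lemma \ref{select}.}\ \
Write $Y_j=y_j\otimes y_j$ and $V_j=v_j\otimes v_j$, and fix $\eta>0$. For
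$\tau\subset\{1,\ldots,m\}$ put
$$
q_\tau(t)=\det(\eta t+M_\tau)\,\det(t+N_\tau).
$$
Let $q=\E\,q_\tau$, where $\tau$ contains each $j$ independently with probability
$p_j$. We first express $q$ through a stable polynomial, following the idea of
\cite{K-L-S}. Put $\alpha=\sqrt{w/z}$, $\nu_j=p_j(1-p_j)$ and
$$
F(t,s)=\det\Big(\eta t+M+\sum(\alpha s_j-p_j)Y_j\Big)\,
       \det\Big(t+N+\sum(\alpha^{-1}s_j+p_j)V_j\Big).
$$
This polynomial is stable, and each determinant is affine in each $s_j$. If $\xi$
is a random variable with mean zero and variance $\nu$, then for any affine
functions $f_1,f_2$
$$
\E\,f_1(-\xi)f_2(\xi)=f_1(0)f_2(0)-\nu f_1'f_2'
=\Big(1-\frac\nu2\partial_s^2\Big)\big[f_1(\alpha s)f_2(s/\alpha)\big]\Big|_{s=0}.
$$
Using this in each variable, we get
\begin{equation}\label{q}
  q(t)=\prod_{j\le m}\Big(1-\frac{\nu_j}2\partial_{s_j}^2\Big)F(t,s)\Big|_{s=0}.
\end{equation}
This formula is valid for arbitrary probabilities in $[0,1]$ in place of the
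$p_j$. By Theorem \ref{MSS}(a), all the resulting polynomials $q$ are
real-rooted. They have the same degree and the same positive leading coefficient.

Return to the given $p_j$ and put $\delta_j=2p_j\sqrt{zw}$. At the point $P$ with
$t=0$ and $s_j=-\delta_j$, the two operators in the definition of $F$ are $M_0$
and $N_0$. So $P$ is above the roots of $F$, and
$$
\Phi_F^{s_j}(P)\le\alpha z+\alpha^{-1}w=2\sqrt{zw},\qquad
\Phi_F^t(P)=\eta\tr M_0^{-1}+\tr N_0^{-1}=:\phi.
$$
The assumption on $p_j$ gives $2\nu_j\sqrt{zw}\le\delta_j\le\sqrt{\nu_j}$. Thus
Lemma \ref{barrier} can be applied for $j=1,\ldots,m$ in turn, and it moves $P$
to the origin. By (\ref{q}), all roots of $q$ are negative and
$q'(0)/q(0)\le\phi$.

For a real-rooted polynomial $f$ of positive degree, $f'/f$ decreases strictly
from $+\infty$ to $0$ to the right of the largest root. Hence the following two
conditions are equivalent:
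\begin{itemize}
\item all roots of $f$ are negative and $f'(0)/f(0)\le\phi$;
\item the polynomial $\tilde f=f-f'/\phi$ has no positive root.
\end{itemize}
The map $f\mapsto\tilde f$ is linear and preserves real-rootedness, the degree
and the leading coefficient. Each $p_j$ enters $\tilde q$ affinely. By Theorem
\ref{MSS}(c), we can replace $p_1,p_2,\ldots$ one after another by $0$ or $1$
without increasing the largest root of $\tilde q$. We arrive at a set $\tau$ for
which $\tilde q_\tau$ has no positive root. This means that $M_\tau>0$,
$N_\tau>0$ and
$$
\eta\tr M_\tau^{-1}+\tr N_\tau^{-1}\le\eta\tr M_0^{-1}+\tr N_0^{-1}.
$$
The same set $\tau$ occurs for a sequence of values $\eta\to0$, and the lemma
follows.
\qed

In the notation of \cite{V} the theorem reads as follows.

\begin{corollary}\label{eps}
In the setting of Theorem \ref{main}, for every $0<\e<1$ there is a set $\s$ with
$|\s|\ge(1-\e)h$ on which (\ref{AB}) holds with $A=3\e/16$ and $B=4$, and
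$$
\|Tx_j\|\ge\sqrt{\frac{\e h}{2n}}\;\|x_j\|\qquad\mbox{for all $j\in\s$.}
$$
If the last inequality is not required, one can take $A=3\e/8$.
\end{corollary}

\proof
Take $L=4$, and note that $\sqrt{8/14}>3/4$ and $1-\sqrt\beta\ge(1-\beta)/2$. For
the first statement take $\delta=\e/2$ and $\beta=(1-\e)/(1-\delta)\le1-\e/2$.
For the second take $\delta=0$ and $\beta=1-\e$.
\qed

\section{Invertibility up to the rank}\label{SecRank}

We now allow the selected vectors to be rescaled. Let
$\lambda_1\ge\cdots\ge\lambda_r>0$ be the nonzero eigenvalues of $T^*T$. For a
real number $0<\kappa<r$ define
$$
E_-=\sup_{t>0}\Big(\sum_{i\le r}\frac{\lambda_i}{1+t\lambda_i}-\frac\kappa t\Big),
\qquad
E_+=\inf_{0<s<1/\lambda_1}\Big(\sum_{i\le r}\frac{\lambda_i}{1-s\lambda_i}
+\frac\kappa s\Big).
$$
Taking $t$ large shows that $E_->0$.

\begin{theorem}\label{rank}
Let $\id=\sum x_j\otimes x_j$ on $l_2^n$, let $T$ have rank $r$, and let
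$0<\kappa<r$. Then there is a set $\s$ with $|\s|\ge\kappa$ such that
$(Tx_j)_{j\in\s}$ is $\sqrt{E_+/E_-}$-equivalent to an orthogonal basis.
\end{theorem}

The proof uses the two barriers of J.~Batson, D.~Spielman and N.~Srivastava
\cite{B-S-S}, as do \cite{S-S} and \cite{Y2}. Here the barriers start from
multiples of $(T^*T)^{-1}$ instead of multiples of the identity.

\medskip
\proof
Projecting the $x_j$ onto $(\ker T)^\perp$, we may assume that $n=r$. Fix
$0<a<E_-$ and $b>E_+$. It is enough to find $\s$ and weights $w_j>0$ for which
the Gram matrix of $(\sqrt{w_j}\,Tx_j)_{j\in\s}$ lies between $a$ and $b$. The
theorem then follows by compactness as $a\to E_-$ and $b\to E_+$.

Choose $t$ and $s$ for which the expression defining $E_-$ exceeds $a$, and the
one defining $E_+$ is less than $b$. Replace $T$ and the decomposition by direct
sums of $p$ copies, with $p$ large. We shall select $k=\lceil p\kappa\rceil$
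vectors, and then one of the copies contains at least $\kappa$ of them.

Put $H=(T^*T)^{-1}$, $\delta_+=bs/k$ and $\delta_-=at/k$. Starting from $A_0=0$,
we construct operators $A_l$, $l\le k$, each a sum of $l$ terms
$w_j\,x_j\otimes x_j$. Write
$$
U_l=bH-(k-l)\delta_+-A_l,\qquad V_l=aH+(k-l)\delta_--A_l.
$$
We require that $U_l>0$, that $V_l$ be invertible with exactly $l$ negative
eigenvalues, and that
$$
\tr U_l^{-1}\le\tr U_0^{-1},\qquad\tr V_l^{-1}\ge\tr V_0^{-1}.
$$
This holds for $l=0$, since $U_0=b(H-s)$ and $V_0=a(H+t)$. By the choice of $s$
and $t$, for large $p$
\begin{equation}\label{budget}
  \tr U_0^{-1}+\frac1{\delta_+}<p<\tr V_0^{-1}-\frac1{\delta_-}-\frac{\lambda_1}a.
\end{equation}

Suppose that $A_l$ has been found, $l<k$, and put $U=U_l+\delta_+$ and
$V=V_l-\delta_-$. Then
$$
\Delta_+:=\tr U_l^{-1}-\tr U^{-1}\ge\delta_+\tr U^{-2}.
$$
Since $a/\lambda_1-A_l\le V\le V_l$ and $A_l$ has rank at most $l$, the operator
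$V$ has $l$ negative eigenvalues, and the others are at least $a/\lambda_1$. For
each eigenvalue $\nu$ of $V$, the numbers $\nu$ and $\nu+\delta_-$ thus have the
same sign, and $1/\nu\le\lambda_1/a$. Therefore
$$
\Delta_-:=\tr V^{-1}-\tr V_l^{-1}=\sum_\nu\frac{\delta_-}{\nu(\nu+\delta_-)}>0,
$$
$$
\tr V^{-2}=\sum_\nu\frac{\delta_-}{\nu(\nu+\delta_-)}
\Big(\frac1{\delta_-}+\frac1\nu\Big)
\le\Delta_-\Big(\frac1{\delta_-}+\frac{\lambda_1}a\Big).
$$
Consider the quadratic forms
$$
Q_+(x)=\ip{U^{-1}x}x+\frac{\ip{U^{-2}x}x}{\Delta_+},\qquad
Q_-(x)=\ip{V^{-1}x}x-\frac{\ip{V^{-2}x}x}{\Delta_-}.
$$
The estimates above and (\ref{budget}) give $\sum Q_+(x_j)<p<\sum Q_-(x_j)$.
Choose $x=x_j$ with $Q_+(x)<Q_-(x)$. Put $w=1/Q_+(x)$ and
$A_{l+1}=A_l+w\,x\otimes x$.

For an invertible symmetric $W$ with $w\ip{W^{-1}x}x\ne1$ we have
$$
\det(W-w\,x\otimes x)=\big(1-w\ip{W^{-1}x}x\big)\det W,
$$
$$
\tr(W-w\,x\otimes x)^{-1}=\tr W^{-1}+\frac{\ip{W^{-2}x}x}{1/w-\ip{W^{-1}x}x}.
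$$
Here $\ip{U^{-1}x}x<1/w<\ip{V^{-1}x}x$. Subtracting $w\,x\otimes x$ creates at
most one new nonpositive eigenvalue. So the first formula shows that $U_{l+1}>0$,
and that $V_{l+1}$ is invertible with $l+1$ negative eigenvalues. The second gives
$\tr U_{l+1}^{-1}=\tr U^{-1}+\Delta_+$ and
$\tr V_{l+1}^{-1}\ge\tr V^{-1}-\Delta_-$. This completes the step.

At the end $A_k<bH$, and $aH-A_k$ has $k$ negative eigenvalues. Thus $TA_kT^*$ has
$k$ eigenvalues in $(a,b)$. The $k$ selected indices are therefore distinct, and
these are the eigenvalues of the Gram matrix of the vectors $\sqrt{w_j}\,Tx_j$.
\qed

If $\|T\|\le1$ and $\kappa=\beta h$ with $0<\beta<1$, then $\lambda_i\le1$ gives
$$
E_-\ge\sup_{t>0}\Big(\frac h{1+t}-\frac\kappa t\Big)=h\big(1-\sqrt\beta\big)^2,\qquad
E_+\le\inf_{0<s<1}\Big(\frac h{1-s}+\frac\kappa s\Big)=h\big(1+\sqrt\beta\big)^2,
$$
with equalities for orthogonal projections. This recovers the constant
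$(1+\sqrt\beta)/(1-\sqrt\beta)$ implicit in \cite{Y2}. At the other end of the
range, any $\kappa>r-1$ yields a basis of the whole image of $T$.

\section{Optimality}\label{SecOpt}

Fix $\lambda_1\ge\cdots\ge\lambda_r>0$ and $0<\kappa<r$. Let $T_p$ be the diagonal
operator on $l_2^{pr}$ in which each $\sqrt{\lambda_i}$ is repeated $p$ times. The
ratio $E_+/E_-$ for the pair $(T_p,\,p\kappa)$ does not depend on $p$.

\begin{theorem}\label{opt}
Let $C<\sqrt{E_+/E_-}$. For all large $p$ there is a decomposition
$\id=\sum x_j\otimes x_j$ on $l_2^{pr}$ such that no system $(T_px_j)_{j\in\s}$
with $|\s|\ge p\kappa$ is $C$-equivalent to an orthogonal basis.

Moreover, let $0<\beta<1$, and suppose that $A>1-\sqrt\beta$ or
$B<1+\sqrt\beta$. Then for all large $n$ there is a decomposition on $l_2^n$ for
which (\ref{AB}), with $T=\id$, fails on every set with $|\s|\ge\beta n$.
\end{theorem}

\proof
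Fix a small $\eta>0$. Put $n=pr$, $k=\lceil p\kappa\rceil$ and $m=Rn$, where $R$
is a large integer. It suffices to consider sets with $|\s|=k$. All the events
below have probability tending to one as $p\to\infty$.

Let $g_1,\ldots,g_m$ be independent standard Gaussian vectors in $\R^n$, and put
$$
S=\frac1m\sum g_j\otimes g_j,\qquad x_j=(mS)^{-1/2}g_j,\qquad y_j=p^{-1/2}\,T_pg_j.
$$
Then $\sum x_j\otimes x_j=\id$. By the standard bounds for singular values of
Gaussian matrices \cite{D-S}, $\|S^{1/2}-\id\|\le2/\sqrt R$. Up to a common
factor, $T_px_j=Wy_j$ with $W=T_pS^{-1/2}T_p^{-1}$. We fix $R$ so large that
$\|W-\id\|\le\eta$. It is then enough to work with the $y_j$. By Gaussian
concentration, all $\|y_j\|^2$ lie within the factors $1\pm\eta$ of
$h=\sum\lambda_i$.

Let $G_\s$ be the Gram matrix of $(y_j)_{j\in\s}$. By the Marchenko--Pastur
theorem \cite{M-P}, its expected eigenvalue distribution converges weakly to a
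compactly supported probability measure $\mu$, and the function
$t(z)=\kappa\int(x-z)^{-1}d\mu(x)$ satisfies
$$
z=\sum_{i\le r}\frac{\lambda_i}{1+t(z)\lambda_i}-\frac\kappa{t(z)}
$$
in the upper half-plane. By continuity this remains true for real $z$ on either
side of the support. To the left of the support $t(z)>0$, so $z\le E_-$. To the
right $t(z)$ is negative, tends to $0$ at infinity, and cannot take the value
$-1/\lambda_1$. So there $-1/\lambda_1<t(z)<0$, and $z\ge E_+$. Hence we can choose
compactly supported Lipschitz functions $f_\pm\ge0$ with $\int f_\pm\,d\mu=1$, such
that $f_+$ vanishes below $E_+-\eta$ and $f_-$ vanishes above $E_-+\eta$.

Put $P_\pm=f_\pm(G_\s)$. We claim that, simultaneously for all $\s$,
\begin{equation}\label{diag}
  \sum_{j\in\s}\big|(P_\pm)_{jj}-1\big|\le\eta k.
\end{equation}
We use concentration as in \cite{G-Z}. Let $Y$ be the matrix with columns $y_j$,
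$j\in\s$. Then $P_\pm$ is a block of the Lipschitz function
$x\mapsto f_\pm(x^2)$ of the symmetric matrix
$\left(\begin{smallmatrix}0&Y\\Y^*&0\end{smallmatrix}\right)$. So $P_\pm$ is a
Lipschitz function of $Y$ in the Hilbert--Schmidt norm. For any signs $\omega_j$,
the sum $\sum\omega_j(P_\pm)_{jj}$ is therefore a Lipschitz function of the
Gaussian entries, with constant $O(\sqrt{k/p})=O(1)$. It deviates from its mean
by $\eta k/2$ with probability at most $2e^{-ck^2}$, where $c>0$ does not depend on
$p$. By symmetry the numbers $\E(P_\pm)_{jj}$ do not depend on $j$, and they tend
to $1$. There are at most $2^{m+k}=e^{O(k)}$ choices of $\s$ and of the signs, so
(\ref{diag}) follows.

Now suppose that $D\le G_\s\le C_1^2D$ for a diagonal $D>0$. The entries of $D$
are at most $2h$. By (\ref{diag}),
\begin{align*}
(E_+-\eta)(1-\eta)k&\le\tr P_+G_\s\le C_1^2\tr P_+D
   \le C_1^2\big(\tr P_-D+4\eta hk\big)\\
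 &\le C_1^2\big(\tr P_-G_\s+4\eta hk\big)
   \le C_1^2\big((E_-+\eta)(1+\eta)+4\eta h\big)k.
\end{align*}
As $\eta$ is arbitrarily small, this proves the first statement.

For the second, take $r=1$, $\lambda_1=1$ and $\kappa=\beta$. Then
$E_\pm=(1\pm\sqrt\beta)^2$, and all $\|y_j\|$ are close to $1$. By (\ref{diag}),
$P_\pm\ne0$. So every $G_\s$ has an eigenvalue at most $E_-+\eta$ and an
eigenvalue at least $E_+-\eta$.
\qed

In this theorem the proportion $\kappa/r$ is fixed while the dimension grows. It
says nothing about sets whose cardinality is within $o(n)$ of the rank.

\section{Contact points}\label{SecDR}

Let $X$ be an $n$-dimensional normed space whose maximal volume ellipsoid is the
euclidean unit ball. The Dvoretzky--Rogers type lemma of \cite{V} now takes the
following form.

\begin{corollary}
Let $P$ be an orthogonal projection of rank $k$, and let $1\le l<k$ be an integer.
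There are contact points $x_1,\ldots,x_l$ such that the vectors
$z_j=Px_j/\|Px_j\|$ satisfy $\|z_j\|_X\ge\sqrt{(k-l)/(2n)}$ and, for all scalars
$(a_j)$,
$$
\frac{3(k-l)}{16k}\Big(\sum a_j^2\Big)^{1/2}\le\Big\|\sum a_jz_j\Big\|
\le4\Big(\sum a_j^2\Big)^{1/2}.
$$
\end{corollary}

\proof
Apply Corollary \ref{eps} to a John decomposition, with $T=P$ and $\e=1-l/k$. A
contact point has norm one in $X^*$, so $\|z_j\|_X\ge\ip{z_j}{x_j}=\|Px_j\|$.
\qed

For the identity operator we obtain the order of the constant in both directions.

\begin{corollary}
For every $0<\e<1$, the space $X$ has at least $(1-\e)n$ contact points which are
$(11/\e)$-equivalent, in the euclidean norm, to an orthonormal system. No constant
smaller than
$$
\frac{1+\sqrt{1-\e}}{1-\sqrt{1-\e}}=\frac{(1+\sqrt{1-\e})^2}{\e}
$$
has this property for all $n$ and all $X$.
\end{corollary}

\proof
The first assertion is Corollary \ref{eps} with $A=3\e/8$ and $B=4$. For the
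second, take a decomposition from Theorem \ref{opt} with $r=1$, $\lambda_1=1$ and
$\kappa=1-\e$, and define $\|x\|_X=\max_j|\ip x{x_j}|/\|x_j\|$. By the converse
part of John's theorem \cite{B}, the euclidean ball is the maximal volume
ellipsoid of $X$. Its contact points are exactly the vectors $\pm x_j/\|x_j\|$.
\qed

{\small
\begin{thebibliography}{M-S-S1}

\bibitem[A-OG]{A-OG} N. Anari, S. Oveis Gharan,
{\em The Kadison-Singer problem for strongly Rayleigh measures and applications
to asymmetric TSP}, arXiv:1412.1143

\bibitem[B]{B} K. Ball,
{\em Ellipsoids of maximal volume in convex bodies},
Geom. Dedicata 41 (1992), 241--250

\bibitem[B-S-S]{B-S-S} J. Batson, D. Spielman, N. Srivastava,
{\em Twice-Ramanujan sparsifiers}, SIAM J. Comput. 41 (2012), 1704--1721

\bibitem[B-Tz]{B-Tz} J. Bourgain, L. Tzafriri,
{\em Invertibility of ``large'' submatrices with applications to the geometry of
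Banach spaces and harmonic analysis}, Israel J. Math. 57 (1987), 137--224

\bibitem[B-vV]{B-vV} M. Bownik, J. T. van Velthoven,
{\em Riesz sequences near the critical density}, arXiv:2609.21589

\bibitem[C+]{C-et-al} M. Cohen, Y. T. Lee, C. Musco, C. Musco, R. Peng, A. Sidford,
{\em Uniform sampling for matrix approximation}, Proc. ITCS 2015, 181--190

\bibitem[D-S]{D-S} K. Davidson, S. Szarek,
{\em Local operator theory, random matrices and Banach spaces},
Handbook of the geometry of Banach spaces, Vol. I, North-Holland, 2001, 317--366

\bibitem[F-Y]{F-Y} O. Friedland, P. Youssef,
{\em Approximating matrices and convex bodies through Kadison-Singer},
arXiv:1605.03861

\bibitem[G-Z]{G-Z} A. Guionnet, O. Zeitouni,
{\em Concentration of the spectral measure for large matrices},
Electron. Comm. Probab. 5 (2000), 119--136

\bibitem[J]{J} F. John,
{\em Extremum problems with inequalities as subsidiary conditions},
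Courant Anniversary Volume, Interscience, New York, 1948, 187--204

\bibitem[K-L-S]{K-L-S} R. Kyng, K. Luh, Z. Song,
{\em Four deviations suffice for rank 1 matrices}, Adv. Math. 375 (2020), 107366

\bibitem[L]{L} D. R. Lewis,
{\em Finite dimensional subspaces of $L_p$}, Studia Math. 63 (1978), 207--212

\bibitem[M-P]{M-P} V. Marchenko, L. Pastur,
{\em Distribution of eigenvalues for some sets of random matrices},
Math. USSR-Sb. 1 (1967), 457--483

\bibitem[M-S-S1]{M-S-S1} A. Marcus, D. Spielman, N. Srivastava,
{\em Interlacing families II: Mixed characteristic polynomials and the
Kadison-Singer problem}, Ann. of Math. 182 (2015), 327--350

\bibitem[M-S-S2]{M-S-S2} A. Marcus, D. Spielman, N. Srivastava,
{\em Interlacing families III: Sharper restricted invertibility estimates},
Israel J. Math. 247 (2022), 519--546

\bibitem[N-Y]{N-Y} A. Naor, P. Youssef,
{\em Restricted invertibility revisited},
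A journey through discrete mathematics, Springer, 2017, 657--691

\bibitem[R]{R} M. Ravichandran,
{\em Principal submatrices, restricted invertibility, and a quantitative
Gauss-Lucas theorem}, Int. Math. Res. Not. (2020), 4809--4832

\bibitem[S-S]{S-S} D. Spielman, N. Srivastava,
{\em An elementary proof of the restricted invertibility theorem},
Israel J. Math. 190 (2012), 83--91

\bibitem[V]{V} R. Vershynin,
{\em John's decompositions: selecting a large part},
Israel J. Math. 122 (2001), 253--277

\bibitem[Y1]{Y1} P. Youssef,
{\em Restricted invertibility and the Banach-Mazur distance to the cube},
Mathematika 60 (2014), 201--218

\bibitem[Y2]{Y2} P. Youssef,
{\em A note on column subset selection}, Int. Math. Res. Not. (2014), 6431--6447

\end{thebibliography}
}
\end{document}
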